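\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\mathbb{B}}
\newcommand{\re}{\mathbb{R}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE LIMIT THEOREM FOR THE\\[2pt]
GEHAN ESTIMATOR WITH PARTIALLY\\[2pt]
INTERVAL-CENSORED DATA, AND A CORRECTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
This paper revisits the theorem of Choi, Choi and Bandyopadhyay that the Gehan estimator for the accelerated failure time model is strongly consistent and asymptotically normal under partial interval-censoring. The theorem is false as stated: we give a model that meets its conditions and in which the estimator is inconsistent. Its conclusion holds if and only if the estimating function has mean zero at the true parameter, and we prove this by a short elementary argument. In dimension $p$, the values of the estimating function at $2p$ points confine the estimator to a small box. No empirical process theory or uniform convergence of convex functions is needed, and the only probabilistic limit theorems used are the classical strong law and central limit theorem. We also compute the mean of the estimating function for partly interval-censored and doubly-censored data. When exact observation is independent of the failure time given the covariates, omitting the pairs of two censored subjects restores the theorem.
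\end{quotation}

\section{Introduction}\label{sec:intro}

When a study follows its subjects through scheduled visits, a failure time is often recorded only as lying between two of them. If some failure times are also seen exactly, the sample is called partially interval-censored. In partly interval-censored (PIC) data, exact times are mixed with intervals between visits \citep{kim03}. In doubly-censored (DC) data, the time is seen exactly inside a window and is left- or right-censored outside it \citep{ca04}.

The accelerated failure time (AFT) model links a failure time $T_i$ to a $p$-vector of covariates $X_i$ through
\begin{equation}\label{aft}
\log T_i=\beta_0'X_i+\varepsilon_i\qquad(i=1,\ldots,n),
\end{equation}
where $\varepsilon_i$ is independent of $X_i$ and has an unknown continuous distribution function $F$. Under right-censoring, pairwise comparisons in the manner of \citet{ge65} give a monotone estimating function \citep{fy94}, and the resulting estimator can be computed by linear programming \citep{ji03}. Under interval-censoring, \citet{li03} studied a rank method for one covariate, and \citet{gao17} developed a Buckley--James estimator for PIC data.

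\citet{ccb}, henceforth CCB, extended the Gehan estimator to PIC and DC data by using every pair of subjects whose residuals can be ordered. The same comparisons have since been used in penalized regression \citep{seon26}. The main result of CCB, their Theorem~1, asserts strong consistency and asymptotic normality. Their argument relies on the Glivenko--Cantelli theorem and the empirical process theory of $Z$-estimators.

The shortest earlier route that we know to results of this kind is the convexity method of \citet{ni92} and \citet{hp93}. Versions for pairwise criteria appear in \citet{ho94} and \citet{bo98}; see \citet{br25} and \citet{fe25} for recent work. That method expands the criterion to second order, passes from pointwise to locally uniform convergence by a convexity lemma, and then compares minimizers. The positive half of our Theorem~\ref{thm1} is a special case of this general theory, so our contribution to that half is the proof.

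In this article, we replace these steps by a one-line inequality for the estimating function at $2p$ points. Together with a variance calculation, it gives both strong consistency and asymptotic normality. We also show that the theorem needs a hypothesis that CCB do not state, namely that the estimating function has mean zero at $\beta_0$. Their conditions do not imply it, so their theorem cannot be proved as printed. The added hypothesis is necessary as well as sufficient, and our proof therefore covers every case in which their theorem is true.

The ingredients of the proof are classical. Locating the root of a monotone function by its signs at two points is standard in one dimension (\citealp{hu64}; \citealp[Lemma~5.10]{va98}), and \citet{ju71} and \citet{ri87} exploited monotonicity in several dimensions. We use the optimality condition in the form associated with \citet{mi62}, the projection of \citet{ho48}, a monotone limit argument like that of \citet{ni92}, and Le Cam's device of rounding to a lattice \citep[Section~5.7]{va98}. Everything that we need from these sources is proved below.

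Section~\ref{sec:moti} explains the proof and the source of the bias in two simple cases. Section~\ref{sec:main} states the results, and Section~\ref{sec:conc} discusses their scope. Complete proofs follow in the Supplementary Material at the end of the paper.

\section{Motivation}\label{sec:moti}

Suppose first that $p=1$, and let $S_n$ be a subgradient of a convex criterion. If $S_n(b_-)<0<S_n(b_+)$, every minimizer lies between $b_-$ and $b_+$, so two values of $S_n$ locate the estimator. For general $p$, a nonzero value $S_n(b)$ places every minimizer in a half-space whose boundary passes through $b$ and whose outer normal is $S_n(b)$. We shall choose $2p$ nearby points at which $S_n$ points roughly along the $2p$ signed coordinate directions. The corresponding half-spaces then intersect in a small region.

This region shrinks to a zero of the mean of $S_n$, which need not be $\beta_0$. To see why, transform the errors to be uniform on $(0,1)$, and consider a subject who is examined once, at the point $a$ of this scale. Compared with an exactly observed subject, this one is known to be smaller with probability $a(1-a)$ and known to be larger with the same probability. Now compare the same subject with another who is examined once, at $b>a$. The first is known to be smaller with probability $a(1-b)$, but is never known to be larger. Since residual examination times generally depend on the covariates, the imbalance need not average out. Unequal examination schedules are a recognized difficulty for two-sample tests with interval-censored data \citep{zhu08}. In regression, they arise on the residual scale even if all subjects share one schedule on the time scale.

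\section{Proposed Approach}\label{sec:main}

\subsection{Rank regression for PIC and DC data}\label{sec:setup}

Each subject has finitely many examination times $W=(W_1,\ldots,W_K)$, with $0=W_0<W_1<\cdots<W_K<W_{K+1}=\infty$, and an indicator $\Delta$ of exact observation. If $\Delta=1$, put $\tilde U=\tilde V=T$. If $\Delta=0$, let $(\tilde U,\tilde V]$ be the interval $(W_k,W_{k+1}]$ that contains $T$. DC data correspond to $W=(L,R)$ and $\Delta=I(L<T\le R)$. The subjects are independent and identically distributed, and we observe $O_i=(\tilde U_i,\tilde V_i,\Delta_i,X_i)$.

With $\log0=-\infty$ and $\log\infty=\infty$, define
\[
D_{ij}=X_i-X_j,\qquad Z_{ij}=\log\tilde V_i-\log\tilde U_j\in(-\infty,\infty].
\]
The inequality $Z_{ij}\le\beta'D_{ij}$ says that, at $\beta$, the residual interval of subject $i$ lies to the left of that of subject $j$. Writing $x_+=\max(x,0)$, the Gehan criterion and estimating function are
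\begin{align}
L_n(\beta)&=\frac1{n(n-1)}\sum_{i\ne j}(\beta'D_{ij}-Z_{ij})_+,\label{Ln}\\
S_n(\beta)&=\frac1{n(n-1)}\sum_{i\ne j}h_{ij}(\beta),\qquad
h_{ij}(\beta)=D_{ij}I(Z_{ij}\le\beta'D_{ij}).\label{Sn}
\end{align}
These are the functions of CCB divided by $n-1$. Their factors $\eta_{2i}\eta_{1j}$ remove the pairs with $Z_{ij}=\infty$, which contribute zero here. The Gehan estimator $\hat\beta$ is any measurable minimizer of $L_n$ over a compact set $\be\subset\re^p$.

Since $y_+\ge x_++(y-x)I(x\ge0)$ for real $x$ and $y$, we have $L_n(\hat\beta)\ge L_n(b)+(\hat\beta-b)'S_n(b)$. Hence
\begin{equation}\label{key}
(\hat\beta-b)'S_n(b)\le0\qquad\text{for every }b\in\be.
\end{equation}
This is the only property of $\hat\beta$ that we use. Finally, define the mean of $S_n$, its influence function and its asymptotic covariance by
\begin{gather*}
s(\beta)=E\,h_{12}(\beta),\qquad
\psi_\beta(O_1)=E\{h_{12}(\beta)+h_{21}(\beta)\mid O_1\}-2s(\beta),\\
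\Omega=E\{\psi_{\beta_0}(O_1)\psi_{\beta_0}(O_1)'\}.
\end{gather*}

\subsection{Asymptotic properties}\label{sec:asymp}

In paraphrase, the conditions of CCB are as follows.
\begin{description}
\item[\rm(C1)] $\beta_0$ is an interior point of $\be$, and $X$ is bounded.
\item[\rm(C2)] $F$ is bounded away from zero, and it has a density whose derivative is continuous and bounded away from zero on the support.
\item[\rm(C3)] The law of $\Delta$ depends on the observed data only, and $P(\Delta=1\mid X)$ exceeds a positive constant.
\item[\rm(C4)] Given $\Delta=0$, the examination times have a joint density that is continuous and differentiable on its support, and their spacings exceed a positive constant.
\end{description}
Their Theorem~1 claims that $\hat\beta\to\beta_0$ almost surely and that $n^{1/2}(\hat\beta-\beta_0)$ is asymptotically normal with mean zero and covariance $\Gamma=A^{-1}\Omega(A^{-1})'$, where $A$ is the asymptotic slope of $S_n$ at $\beta_0$. We work under the following two conditions.
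\begin{description}
\item[\rm(A1)] $\beta_0$ is an interior point of $\be$, and $E\|X\|^2<\infty$.
\item[\rm(A2)] $s$ is differentiable at $\beta_0$, with an invertible derivative $A$.
\end{description}

Condition (A1) is weaker than (C1). Condition (A2) is what gives $\Gamma$ a meaning, and CCB take $A$ to be an invertible slope matrix in their Sections~3.2 and~3.3. It is not a consequence of (C1)--(C4), which allow a constant covariate. Section~\ref{sec:verify} derives it from conditions on the model.

\begin{theorem}\label{thm1}
Assume (A1) and (A2).
\begin{enumerate}
\item[(a)] If $s(\beta_0)=0$, then $\hat\beta\to\beta_0$ almost surely, and
\begin{equation}\label{linear}
n^{1/2}(\hat\beta-\beta_0)=-A^{-1}n^{-1/2}\sum_{i=1}^n\psi_{\beta_0}(O_i)+o_p(1).
\end{equation}
In particular, $n^{1/2}(\hat\beta-\beta_0)\to N(0,\Gamma)$ in distribution.
\item[(b)] If $s(\beta_0)\ne0$, then $\liminf_n\|\hat\beta-\beta_0\|>0$ almost surely.
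\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $X$, $\Delta$, $T_0$, $W_1$ and $W_2$ be independent. Let $X$ and $\Delta$ be Bernoulli$(1/2)$, and let $T_0$, $W_1$ and $W_2$ be uniform on $[1,5]$, $[3,3.25]$ and $[3.75,4]$, respectively. Put $T=2^XT_0$ and $\be=[-2,2]$. Then \eqref{aft} holds with $\beta_0=\log2$, and (C1)--(C4) and (A2) are satisfied. However, $s(\beta_0)\ge1/512$, and $\hat\beta$ is inconsistent.
\end{theorem}

Theorem~\ref{thm1} shows that the conclusion of CCB is equivalent to $s(\beta_0)=0$. Theorem~\ref{thm2} shows that this equality can fail even when the observation scheme is independent of both $T$ and $X$.

No continuous distribution function is bounded away from zero on its entire support, so we read the first clause of (C2) as a bound at the residual examination times $\log W_k-\beta_0'X$. The failure does not depend on this reading. As the proof shows, it occurs for every bounded error density with mass both below $\log(3/2)$ and above $\log4$, including the standard normal density.

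\subsection{Slope and mean of the estimating function}\label{sec:verify}

We next express (A2) and the equality $s(\beta_0)=0$ in terms of the model. Consider the following conditions.
\begin{description}
\item[\rm(B1)] $\mathrm{Var}(X)$ is nonsingular and $F$ has a bounded density $f$. For some constant $M$ and every Borel set $H\subset\re$, with Lebesgue measure $|H|$,
\[
E[\#\{k:\log W_k\in H\}\mid X]\le M|H|.
\]
\item[\rm(B2)] For some Borel set $J$ with $P(\varepsilon\in J)>0$, we have $P(\Delta=1\mid\varepsilon,X)>0$ almost surely on $\{\varepsilon\in J\}$.
\end{description}
The last part of (B1) holds if $K$ is fixed and the $\log W_k$ have uniformly bounded densities given $X$. Condition (B2) asks for a range of errors that can be observed exactly whatever the covariates.

\begin{proposition}\label{prop1}
Under (A1), (B1) and (B2), condition (A2) holds and $A$ is positive definite.
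\end{proposition}

\begin{proposition}\label{prop2}
Assume (A1).
\begin{enumerate}
\item[(a)] For PIC data with $\varepsilon$ independent of $(X,\Delta,W)$,
\begin{equation}\label{picmean}
s(\beta_0)=E\{(1-\Delta_1)(1-\Delta_2)h_{12}(\beta_0)\}.
\end{equation}
This is zero if, given $\Delta=0$, the residual schedule $(\log W_k-\beta_0'X)_{k\le K}$ is independent of $X$.
\item[(b)] For DC data with $0\le L<R\le\infty$ and $\varepsilon$ independent of $(X,L,R)$, put $l=\log L-\beta_0'X$ and $r=\log R-\beta_0'X$. Then
\begin{equation}\label{dcmean}
s(\beta_0)=E\big[D_{12}\,F(r_1)\{1-F(l_2)\}\,I(r_1<l_2)\big].
\end{equation}
This is zero if the residual windows $[l_1,r_1]$ and $[l_2,r_2]$ intersect almost surely.
\end{enumerate}
\end{proposition}

Right-censoring is the case $L=0$ of part (b). The windows then always intersect, which is why the classical Gehan estimator is free of this bias.

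\subsection{Extension to a modified Gehan estimator}\label{sec:repair}

By \eqref{picmean}, the bias in the setting of Proposition~\ref{prop2}(a) comes entirely from pairs in which both subjects are censored. We can remove these pairs by resetting $Z_{ij}=\infty$ whenever $\Delta_i=\Delta_j=0$. The criterion \eqref{Ln} remains convex and piecewise linear. Let $\hat\beta^\circ$, $s^\circ$, $A^\circ$ and $\Omega^\circ$ denote the resulting estimator, mean, slope and covariance.

\begin{theorem}\label{thm3}
Assume (A1) and (B1). Suppose that $\varepsilon$ is independent of $(X,\Delta,W)$ and that $P(\Delta=1\mid X)>0$ almost surely. Then $A^\circ$ exists and is positive definite, $\hat\beta^\circ\to\beta_0$ almost surely, and $n^{1/2}(\hat\beta^\circ-\beta_0)$ converges in distribution to $N\{0,(A^\circ)^{-1}\Omega^\circ(A^\circ)^{-1}\}$.
\end{theorem}

Theorem~\ref{thm3} makes no assumption about the mean or the slope of the estimating function, and it lets the schedule depend on the covariates. It applies in particular to the model of Theorem~\ref{thm2}.

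\section{Conclusions}\label{sec:conc}

Under (A1) and (A2), the Gehan estimator for partially interval-censored data is strongly consistent and asymptotically normal about $\beta_0$ exactly when its estimating function is unbiased. The proof examines that function at finitely many points at a time. Unbiasedness is a real restriction on the observation scheme, and Proposition~\ref{prop2} gives a way to check it.

Our results have two limitations. First, Theorem~\ref{thm3} does not cover schemes such as double-censoring, in which exact observation depends on $T$. Second, we have not analyzed the iterated weighted estimators in Theorem~2 of CCB. With the Gehan weight, every iterate is itself a Gehan estimator, so our example contradicts that theorem for this weight. We make no claim about other weights.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

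Section~\ref{sec:S1} contains the whole proof of Theorem~\ref{thm1}. Section~\ref{sec:S2} proves the results on particular observation schemes.

\section{Proof of Theorem~\ref{thm1}}\label{sec:S1}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the Euclidean, sum and maximum norms. Let $\mathcal E$ be the set of the $2p$ signed coordinate vectors of $\re^p$, and let $\kappa$ be the largest absolute entry of $A^{-1}$, so that $\|A^{-1}x\|_\infty\le\kappa\|x\|_1$. Put $G_n=n^{-1/2}\sum_{i}\psi_{\beta_0}(O_i)$.

\begin{lemma}\label{lem1}
Let $c\in\re^p$ and $\delta>0$, and put $b_e=c+\delta A^{-1}e$. If $b_e\in\be$ and $\|S_n(b_e)-\delta e\|_1\le\delta/2$ for every $e\in\mathcal E$, then $\|\hat\beta-c\|_\infty\le3\kappa\delta$.
\end{lemma}

\begin{proof}
Choose $e\in\mathcal E$ with $(\hat\beta-c)'e=\|\hat\beta-c\|_\infty$. Using \eqref{key} in the middle step,
\[
\tfrac12\delta\,\|\hat\beta-c\|_\infty\le(\hat\beta-c)'S_n(b_e)\le(b_e-c)'S_n(b_e)\le\kappa\delta\cdot\tfrac32\delta.\qedhere
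\]
\end{proof}

\begin{lemma}\label{lem2}
For each fixed $\beta$, $S_n(\beta)\to s(\beta)$ almost surely. If $s(\beta_0)=0$, then for each fixed $t\in\re^p$,
\begin{equation}\label{local}
n^{1/2}S_n(\beta_0+n^{-1/2}t)=G_n+At+o_p(1).
\end{equation}
\end{lemma}

\begin{proof}
Suppressing $\beta$, put $\xi_{ij}=h_{ij}-E(h_{ij}\mid O_i)-E(h_{ij}\mid O_j)+s$, and let $Q_n$ be the average of $\xi_{ij}$ over $i\ne j$. Then
\begin{equation}\label{proj}
S_n(\beta)=s(\beta)+n^{-1}\sum_{i=1}^n\psi_\beta(O_i)+Q_n(\beta).
\end{equation}
Since $E(\xi_{ij}\mid O_i)=E(\xi_{ij}\mid O_j)=0$, we have $E(\xi_{ij}'\xi_{kl})=0$ unless $\{i,j\}=\{k,l\}$. Also $E\|\xi_{ij}\|^2\le16E\|D_{12}\|^2$. Hence, for every $\beta$,
\begin{equation}\label{rem}
E\|Q_n(\beta)\|^2\le\frac{32\,E\|D_{12}\|^2}{n(n-1)}.
\end{equation}
These bounds are summable, so $Q_n(\beta)\to0$ almost surely. The strong law applied to \eqref{proj} gives the first claim.

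Now take $\beta=\beta_n=\beta_0+n^{-1/2}t$ in \eqref{proj}. By (A2), $n^{1/2}s(\beta_n)\to At$, and by \eqref{rem}, $n^{1/2}Q_n(\beta_n)=o_p(1)$. Let $H_n$ be the event that $I(Z_{12}\le\beta_n'D_{12})\ne I(Z_{12}\le\beta_0'D_{12})$. Independence and Jensen's inequality give
\begin{align*}
E\Big\|n^{-1/2}\sum_{i=1}^n\psi_{\beta_n}(O_i)-G_n\Big\|^2
&=E\|\psi_{\beta_n}(O_1)-\psi_{\beta_0}(O_1)\|^2\\
&\le4E\{\|D_{12}\|^2I(H_n)\}.
\end{align*}
The events $H_n$ decrease, are contained in $\{t'D_{12}\ne0\}$, and satisfy
\[
E\{|t'D_{12}|\,I(H_n)\}=t'\{s(\beta_n)-s(\beta_0)\}\to0.
\]
Their intersection therefore has probability zero, and $E\{\|D_{12}\|^2I(H_n)\}\to0$ by dominated convergence. This proves \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Part (a), consistency.} Take $c=\beta_0$ in Lemma~\ref{lem1}. By (A2), $s(b_e)=\delta e+o(\delta)$ as $\delta\to0$. For each sufficiently small $\delta$, all $2p$ points therefore satisfy $b_e\in\be$ and $\|s(b_e)-\delta e\|_1<\delta/2$. Lemmas~\ref{lem2} and~\ref{lem1} give $\limsup_n\|\hat\beta-\beta_0\|_\infty\le3\kappa\delta$ almost surely. Let $\delta\to0$ along a sequence.

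\emph{Part (a), normality.} Fix $\gamma>0$, and round $G_n$ to a nearest point $\tilde G_n$ of the lattice $\{\gamma/(2p)\}\mathbb Z^p$, so that $\|G_n-\tilde G_n\|_1\le\gamma/4$. Lemma~\ref{lem1} is deterministic, so we may take
\[
c=\beta_0-n^{-1/2}A^{-1}\tilde G_n,\qquad\delta=n^{-1/2}\gamma.
\]
Then $b_e=\beta_0+n^{-1/2}t_e$, where $t_e=A^{-1}(\gamma e-\tilde G_n)$. On the event $\|G_n\|\le N$, which has probability at least $1-\mathrm{tr}(\Omega)/N^2$, the $t_e$ lie in a finite set that does not depend on $n$. Apply \eqref{local} at each point of this set, and then let $N\to\infty$. We obtain $P(b_e\in\be)\to1$ and
\[
n^{1/2}\{S_n(b_e)-\delta e\}=G_n-\tilde G_n+o_p(1)\qquad(e\in\mathcal E).
\]
Thus the hypotheses of Lemma~\ref{lem1} hold with probability tending to one. When they hold,
\[
\|n^{1/2}(\hat\beta-\beta_0)+A^{-1}G_n\|_\infty
\le n^{1/2}\|\hat\beta-c\|_\infty+\kappa\|G_n-\tilde G_n\|_1\le4\kappa\gamma.
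\]
As $\gamma$ is arbitrary, \eqref{linear} follows. The central limit theorem for $G_n$ gives the normal limit.

\emph{Part (b).} Put $m=s(\beta_0)\ne0$. Since $s$ is continuous at $\beta_0$, there is a $\delta>0$ such that $b=\beta_0-\delta m$ lies in $\be$ and $m's(b)>0$. By \eqref{key},
\[
\|\hat\beta-\beta_0\|\,\|S_n(b)\|\ge(\beta_0-\hat\beta)'S_n(b)\ge\delta\,m'S_n(b).
\]
Lemma~\ref{lem2} now gives $\liminf_n\|\hat\beta-\beta_0\|\ge\delta\,m's(b)/\|s(b)\|>0$ almost surely.
\end{proof}

\section{Proofs of the Remaining Results}\label{sec:S2}

Write $D=D_{12}$, $u_i=\log\tilde U_i-\beta_0'X_i$ and $v_i=\log\tilde V_i-\beta_0'X_i$. Then
\[
s(\beta_0+t)=E\{D\,I(v_1-u_2\le t'D)\}.
\]

\begin{proof}[Proof of Proposition~\ref{prop1}]
A finite value of $u$ or $v$ equals either $\varepsilon$ or some $\log W_k-\beta_0'X$. By (B1), the laws of $u$ and $v$ given $X=x$, restricted to $\re$, have densities $g_u(\cdot\mid x)$ and $g_v(\cdot\mid x)$ bounded by $M+\sup f$. Given $(X_1,X_2)$, the law of $v_1-u_2$ restricted to $\re$ thus has density
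\[
q(z)=\int g_v(y+z\mid X_1)\,g_u(y\mid X_2)\,dy.
\]
This function has the same bound, and it is continuous because translation is continuous in $L^1$. Since
\[
s(\beta_0+t)-s(\beta_0)=E\Big\{D\int_0^{t'D}q(z)\,dz\Big\},
\]
dominated convergence shows that $s$ is differentiable at $\beta_0$, with $A=E\{DD'q(0)\}$.

Put $\pi(y,x)=P(\Delta=1\mid\varepsilon=y,X=x)$. Exact observations contribute $\pi(y,x)f(y)$ to both $g_u$ and $g_v$. By (B2), almost surely,
\begin{equation}\label{lower}
q(0)\ge\int_J\pi(y,X_1)\pi(y,X_2)f(y)^2\,dy>0.
\end{equation}
Hence $a'Aa=0$ forces $a'D=0$ almost surely, and then $a=0$ because $\mathrm{Var}(X)$ is nonsingular.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
(a) We first show that
\begin{equation}\label{score}
E\{1-F(u)-F(v)\mid X,\Delta,W\}=0.
\end{equation}
This is the mean-zero property of the Wilcoxon score of \citet{pe72}; see also \citet{sa26} for right-censored data. If $\Delta=1$, it holds because $F(\varepsilon)$ is uniform. If $\Delta=0$, put $a_k=F(\log W_k-\beta_0'X)$, so that $a_0=0$ and $a_{K+1}=1$. The conditional mean of $F(u)+F(v)$ is then $\sum_{k=0}^K(a_{k+1}-a_k)(a_{k+1}+a_k)=1$.

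Let $\omega=I(\Delta_1+\Delta_2\ge1)$. Exchanging the two subjects gives
\[
2E\{\omega\,h_{12}(\beta_0)\}=E\big[\omega D\{I(v_1\le u_2)-I(v_2\le u_1)\}\big].
\]
Condition on $(X,\Delta,W)$ for both subjects. If $\Delta_2=1$, then $u_2=v_2=\varepsilon_2$, and integrating out $\varepsilon_2$ turns the difference of indicators into $1-F(v_1)-F(u_1)$. This has conditional mean zero by \eqref{score}. The case $\Delta_1=1$ is symmetric. Hence $E\{\omega\,h_{12}(\beta_0)\}=0$, which is \eqref{picmean}.

Under the further independence assumption, given $\Delta_1=\Delta_2=0$, the vector $D$ has mean zero and is independent of $(v_1,u_2)$. So \eqref{picmean} vanishes.

(b) Here $v_1=\max(\varepsilon_1,l_1)$ if $\varepsilon_1\le r_1$, and $v_1=\infty$ otherwise. Likewise $u_2=\min(\varepsilon_2,r_2)$ if $\varepsilon_2>l_2$, and $u_2=-\infty$ otherwise. Up to a null set, $\{v_1\le u_2\}$ is therefore the intersection of $\{l_1\le r_2\}$ with
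\[
\{\varepsilon_1\le\varepsilon_2,\ \ \varepsilon_1\le\min(r_1,r_2),\ \ \varepsilon_2\ge\max(l_1,l_2)\}.
\]
Let $\rho$ be the probability of the displayed event given $(X,L,R)$ for both subjects. It is symmetric in the two subjects, so $E(D\rho)=0$. Consequently
\[
s(\beta_0)=-E\{D\rho\,I(r_2<l_1)\}=E\{D\rho\,I(r_1<l_2)\}.
\]
On $\{r_1<l_2\}$ we have $\rho=F(r_1)\{1-F(l_2)\}$, which gives \eqref{dcmean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Condition (C1) is clear. The error $\varepsilon=\log T_0$ has density $\exp(y)/4$ on $[0,\log5]$. The density and its derivative lie in $[1/4,5/4]$ there, and $F$ lies in $[1/8,3/4]$ at every residual examination time. This gives (C2). Condition (C3) holds because $\Delta$ is an independent fair coin. Condition (C4) holds because $(W_1,W_2)$ is uniform on a rectangle and the spacings are at least $1/2$. Conditions (B1) and (B2) also hold, with $J=\re$, so Proposition~\ref{prop1} gives (A2).

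By \eqref{picmean}, only the pairs with $\Delta_1=\Delta_2=0$ and $D=\pm1$ contribute to $s(\beta_0)$. Each of these two configurations has probability $1/16$. The residual examination times lie in $[\log(3/2),\log2]$ when $X=1$, and in $[\log3,\log4]$ when $X=0$.

If $D=-1$, then $v_1\ge\log3>\log2\ge u_2$, and the pair contributes nothing. If $D=1$, then $v_1\le\log2<\log3\le u_2$ whenever $\varepsilon_1<\log(3/2)$ and $\varepsilon_2>\log4$. Therefore
\[
s(\beta_0)\ge\frac1{16}\,F\{\log(3/2)\}\,\{1-F(\log4)\}=\frac1{16}\cdot\frac18\cdot\frac14=\frac1{512}.
\]
Theorem~\ref{thm1}(b) shows that $\hat\beta$ is inconsistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Inequality \eqref{key} and Section~\ref{sec:S1} require of $Z_{ij}$ only that it be a fixed measurable function of $(O_i,O_j)$ with values in $(-\infty,\infty]$. Theorem~\ref{thm1} thus applies to the modified criterion. The proof of Proposition~\ref{prop2}(a) gives $s^\circ(\beta_0)=E\{\omega\,h_{12}(\beta_0)\}=0$.

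Condition (B2) holds with $J=\re$. In the proof of Proposition~\ref{prop1}, split $g_u$ and $g_v$ according to the value of $\Delta$. Then $q$ is a sum of four nonnegative, bounded and continuous terms, one for each value of $(\Delta_1,\Delta_2)$. The modification deletes the term for $(0,0)$ and keeps the term for $(1,1)$, which supplies \eqref{lower}. So $A^\circ$ exists and is positive definite, and Theorem~\ref{thm1}(a) completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Bose(1998)]{bo98}
Bose, A. (1998). Bahadur representation of $M_m$ estimates. {\it Annals of Statistics} 26, 771--777.

\bibitem[Brunel(2025)]{br25}
Brunel, V.-E. (2025). Asymptotics of constrained $M$-estimation under convexity. arXiv:2511.04612.

\bibitem[Cai and Cheng(2004)]{ca04}
Cai, T. and Cheng, S. (2004). Semiparametric regression analysis for doubly censored data. {\it Biometrika} 91, 277--290.

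\bibitem[Choi, Choi and Bandyopadhyay(2025)]{ccb}
Choi, T., Choi, S. and Bandyopadhyay, D. (2025). Rank-based inference for the accelerated failure time model with partially interval-censored data. {\it Statistica Sinica}, doi:10.5705/ss.202024.0003; arXiv:2503.11268.

\bibitem[Ferger(2025)]{fe25}
Ferger, D. (2025). Minimizers of convex U-processes and their domains of attraction. {\it Theory of Stochastic Processes} 29(45), no.~2, 1--29.

\bibitem[Fygenson and Ritov(1994)]{fy94}
Fygenson, M. and Ritov, Y. (1994). Monotone estimating equations for censored data. {\it Annals of Statistics} 22, 732--746.

\bibitem[Gao et~al.(2017)]{gao17}
Gao, F., Zeng, D. and Lin, D. Y. (2017). Semiparametric estimation of the accelerated failure time model with partly interval-censored data. {\it Biometrics} 73, 1161--1168.

\bibitem[Gehan(1965)]{ge65}
Gehan, E. A. (1965). A generalized two-sample Wilcoxon test for doubly censored data. {\it Biometrika} 52, 650--653.

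\bibitem[Hjort and Pollard(1993)]{hp93}
Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Research report; arXiv:1107.3806.

\bibitem[Hoeffding(1948)]{ho48}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. {\it Annals of Mathematical Statistics} 19, 293--325.

\bibitem[Honor\'e and Powell(1994)]{ho94}
Honor\'e, B. E. and Powell, J. L. (1994). Pairwise difference estimators of censored and truncated regression models. {\it Journal of Econometrics} 64, 241--278.

\bibitem[Huber(1964)]{hu64}
Huber, P. J. (1964). Robust estimation of a location parameter. {\it Annals of Mathematical Statistics} 35, 73--101.

\bibitem[Jin et~al.(2003)]{ji03}
Jin, Z., Lin, D. Y., Wei, L. J. and Ying, Z. (2003). Rank-based inference for the accelerated failure time model. {\it Biometrika} 90, 341--353.

\bibitem[Jure\v{c}kov\'a(1971)]{ju71}
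Jure\v{c}kov\'a, J. (1971). Nonparametric estimate of regression coefficients. {\it Annals of Mathematical Statistics} 42, 1328--1338.

\bibitem[Kim(2003)]{kim03}
Kim, J. S. (2003). Maximum likelihood estimation for the proportional hazards model with partly interval-censored data. {\it Journal of the Royal Statistical Society, Series B} 65, 489--502.

\bibitem[Li and Pu(2003)]{li03}
Li, L. and Pu, Z. (2003). Rank estimation of log-linear regression with interval-censored data. {\it Lifetime Data Analysis} 9, 57--70.

\bibitem[Minty(1962)]{mi62}
Minty, G. J. (1962). Monotone (nonlinear) operators in Hilbert space. {\it Duke Mathematical Journal} 29, 341--346.

\bibitem[Niemiro(1992)]{ni92}
Niemiro, W. (1992). Asymptotics for $M$-estimators defined by convex minimization. {\it Annals of Statistics} 20, 1514--1533.

\bibitem[Peto and Peto(1972)]{pe72}
Peto, R. and Peto, J. (1972). Asymptotically efficient rank invariant test procedures. {\it Journal of the Royal Statistical Society, Series A} 135, 185--207.

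\bibitem[Ritov(1987)]{ri87}
Ritov, Y. (1987). Tightness of monotone random fields. {\it Journal of the Royal Statistical Society, Series B} 49, 331--333.

\bibitem[Satten et~al.(2026)]{sa26}
Satten, G. A., Li, M., Zhao, N. and Strawderman, R. L. (2026). R-estimation with right-censored data. arXiv:2601.06685.

\bibitem[Seon et~al.(2026)]{seon26}
Seon, S., Bandyopadhyay, D., Park, S., Kim, D. and Choi, T. (2026). Censored broken adaptive ridge rank regression via induced smoothing. arXiv:2606.31094.

\bibitem[van der Vaart(1998)]{va98}
van der Vaart, A. W. (1998). {\it Asymptotic Statistics}. Cambridge University Press.

\bibitem[Zhu et~al.(2008)]{zhu08}
Zhu, C., Yuen, K. C., Sun, J. and Zhao, X. (2008). A nonparametric test for interval-censored failure time data with unequal censoring. {\it Communications in Statistics -- Theory and Methods} 37, 1895--1904.

\end{thebibliography}

\end{document}
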